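# Sound and Complete Normal-Form Bisimilarities for Arbitrary Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normal-form bisimilarity compares higher-order programs by running them on fresh names rather than in all contexts. Complete theories of this kind have been built one calculus at a time, and the η-law makes even their soundness delicate. We give a single construction for every untyped call-by-value language whose primitives are specified by rules that treat values and continuations as opaque. This format accommodates abortive and delimited control, state, choice, threads and passivation, in any combination. For every such language, the derived bisimilarity is a congruence that validates η, and bisimulation up to context is sound. It coincides with contextual bisimilarity as soon as contexts have an input channel of their own. If the language has references, the same transition system characterizes ordinary contextual equivalence: by a bisimilarity for deterministic languages, and by traces for nondeterministic, concurrent and probabilistic ones. For the pure calculus the construction gives back Lassen's bisimilarity.

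## 1. Introduction

Two terms are contextually equivalent when no surrounding program can tell them apart. Normal-form bisimilarity [16, 20] avoids this quantification over programs: it evaluates open terms and compares the pieces of their normal forms. It is called *extensional* when it validates the law $v=\lambda x.\,v\,x$, and *bisimulation up to context* makes it more convenient by letting a proof discard code common to both sides.

Biernacki, Lenglet and Polesiuk [3] showed how to prove these two features sound together. They allow reasoning up to context after *active* clauses of the bisimulation game and forbid it after *passive* ones. They treat three calculi, designing a bisimilarity and proving a series of compatibility lemmas for each. None of the three bisimilarities is complete. Complete theories have been found for other particular effects, each with new definitions and new proofs. It is natural to ask whether a sound and complete theory can instead be *derived* from the operational semantics.

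In this article we show that it can. We define a rule format for call-by-value languages and derive from each language $L$ a transition system whose labels contain no terms. Writing $\approx$ for its weak bisimilarity, we prove the following.

- **Soundness.** The relation $\approx$ is an extensional congruence, and bisimulation up to context is sound (Theorem 3.10 and Corollary 4.3).
- **Completeness with input.** Two terms are related by $\approx$ if and only if they are weakly bisimilar in all contexts of $L$ extended with input channels (Theorem 4.2).
- **Completeness with references.** If $L$ has references, nothing has to be added to the contexts. For deterministic $L$, contextual equivalence is a variant of $\approx$ that disregards runs which cannot terminate. May-equivalence, for possibly concurrent $L$, and probabilistic equivalence, for sequential $L$, are characterized by traces (Theorem 5.2).

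No proof inspects the primitives of $L$. Unknown values, evaluation contexts and terms are represented by metavariables applied to the values they have access to, and each label is a rewrite rule on metavariables. A context is then a substitution for metavariables, under which the labelled steps become *equalities*. The difficulty caused by η reduces to showing that only finitely many such equalities are needed between two real steps (Lemma 3.8).

Section 2 discusses earlier work. Section 3 introduces the format, the bisimilarity and the up-to technique. Sections 4 and 5 prove the two completeness theorems, and Section 6 concludes.

## 2. Related Work

Normal-form bisimilarity originates with Sangiorgi [20], and its call-by-value form with Lassen [16]. The congruence theorem for the pure calculus [3, 16] is the only external result that our proofs use. The distinction between active and passive clauses comes from Aristizábal et al. [2], who refine the framework of Madiot et al. [18]. Context variables appear in [3, 5].

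Complete normal-form bisimilarities are known for continuations with state [22], for state alone [4, 13], for effect handlers [5], and for call-by-value PCF [14]. Our treatment of runs that cannot terminate follows [4, 13]. In concurrency, testing with fresh names goes back to Sangiorgi's triggers [21] and was applied to Concurrent ML by Jeffrey and Rathke [11]. Lenglet et al. [17] showed that such simple tests are insufficient in the presence of passivation.

Operational game semantics gives fully abstract trace models of particular languages with state and control [10, 15]. For concurrency with first-order store, Quémerais et al. [19] prove soundness, and completeness when functions return first-order values. From game semantics we borrow views [9] and the use of a store to make a context follow a given trace [1, 8]. Our traces differ from those of these models in that the observer calls the primitives of the language explicitly. Metavariables with arguments are standard in higher-order rewriting [12].

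Two generic soundness theorems are closest to our aim. Dal Lago and Gavazzo [7] treat algebraic effects given by a monad. Borthelle et al. [6] treat operational game semantics for an abstract class of deterministic evaluators.

In short:

- the completeness theorems we know of each concern a fixed calculus or a small family of calculi;
- the generic theorems we know of establish soundness only, and do not cover arbitrary combinations of control, state and concurrency.

## 3. Call-by-value languages with effects

### 3.1 Syntax and semantics

Terms, values and evaluation contexts are built from variables and constants $c$:

$$t,s,u ::= v \mid t\,t \qquad v,w ::= x \mid c \mid \lambda x.t \qquad E,F ::= \Box \mid E\,t \mid v\,E$$

We write $E[(\lambda x.t)\,v]\to_\beta E[t\{v/x\}]$, and call $E[c\,v]$ a *request* on $c$. We use $I=\lambda x.x$, the looping term $\Omega$, and the numerals $\overline 0=\lambda fg.f\,I$ and $\overline{n+1}=\lambda fg.g\,\overline n$.

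**Definition 3.1.** A *language* $L$ consists of:

- a set of constants, finitely many of which are *public*;
- a set of control states with arities, including an initial state $q_0$ of arity 1;
- a set of actions containing $\tau$ and $\checkmark$;
- an arbitrary set of rules $q(p_1,\dots,p_n)\xrightarrow{\alpha}q'(T_1,\dots,T_m)$, where $\alpha$ is an action.

Each pattern $p_i$ has one of the following forms.

| pattern | matches | binds |
|---|---|---|
| $z$ | a value $v$ | $z:=v$ |
| $y[c\,z]$ | a request $E[c\,v]$ | $y:=\lambda x.E[x]$ and $z:=v$ |
| $\lfloor z\rfloor$ | any term $t$ | $z:=\lambda\_.t$ |

The pattern variables of a rule are distinct, and they include the free variables of the terms $T_j$.

A *program* is an expression $q(t_1,\dots,t_n)$ whose *slots* $t_i$ are closed terms. It can take a β-step in any slot, with action $\tau$, or fire any rule whose patterns match its slots. We write $\Rightarrow$ for a sequence of $\tau$-steps. We write $\overset{\mu}{\Rightarrow}$ for $\Rightarrow\xrightarrow{\mu}\Rightarrow$, except that $\overset{\tau}{\Rightarrow}$ is $\Rightarrow$. A program *terminates* if it has a transition $\overset{\checkmark}{\Rightarrow}$. *Source* terms and contexts are those whose constants are public.

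**Example 3.2.** The pure calculus has the single rule $q_0(z)\xrightarrow{\checkmark}\mathit{halt}()$. Effects are added as in an abstract machine. Unlabelled rules below have action $\tau$. Abortive control is given by

$$q_0(y[\mathsf{callcc}\;z])\to q_0\big(y\,(z\,(\lambda x.\mathsf{abort}\,(\lambda\_.\,y\,x)))\big),\qquad q_0(y[\mathsf{abort}\;z])\to q_0(z\,I).$$

For delimited control, a state $q_n$ stores the $n$ contexts outside the enclosing delimiters:

$$\begin{aligned}
q_n(\vec y,\,y[\mathsf{reset}\;z])&\to q_{n+1}(\vec y,\,y,\,z\,I),\\
q_{n+1}(\vec y,\,y,\,z)&\to q_n(\vec y,\,y\,z),\\
q_{n+1}(\vec y,\,y',\,y[\mathsf{shift}\;z])&\to q_{n+1}\big(\vec y,\,y',\,z\,(\lambda x.\mathsf{reset}\,(\lambda\_.\,y\,x))\big).
\end{aligned}$$

Exceptions and handlers store their clauses next to these contexts. Choice is expressed by several rules with the same left-hand side. Threads are several running slots: a rule serves a request in one slot, matches the others by $\lfloor z\rfloor$, and restarts them as $z\,I$. A rule that instead hands such a $z$ to the requesting thread is passivation. References are described in Section 5.

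We also consider the extension $L^+$ of $L$ with *input constants* $\mathsf{in}_n$, for $n\in\mathbb N$. They receive a number and two channels, as in the π-calculus. In any slot,

$$E[\mathsf{in}_n\,v]\xrightarrow{\;n?(i,n_1,n_2)\;}E[v\;\overline i\;\mathsf{in}_{n_1}\,\mathsf{in}_{n_2}].$$

Contexts of $L^+$ may use $\mathsf{in}_0$ and the public constants of $L$.

Let $\approx_0$ be Lassen's extensional bisimilarity, with constants read as free variables. It is the largest symmetric relation $\mathcal S$ such that $t\mathrel{\mathcal S}s$ implies the following, where $y$ is fresh:

- if $t\to_\beta t'$, then $s\to_\beta^* s'$ with $t'\mathrel{\mathcal S}s'$;
- if $t=v$, then $s\to_\beta^* w$ with $v\,y\mathrel{\mathcal S}w\,y$;
- if $t=E[x\,v]$, then $s\to_\beta^* E'[x\,w]$ with $v\,y\mathrel{\mathcal S}w\,y$ and $E[y]\mathrel{\mathcal S}E'[y]$.

**Theorem 3.3** ([16]; [3, Section 3]). *The relation $\approx_0$ is an equivalence and a congruence. It contains $\to_\beta$, and $v\,y\approx_0 w\,y$ with $y$ fresh implies $v\approx_0 w$. If $E[y]\approx_0E'[y]$ with $y$ fresh and $u\approx_0u'$, then $E[u]\approx_0E'[u']$.*

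We write $X\simeq Y$ when two programs have the same control state and their slots are pairwise related by $\approx_0$.

**Lemma 3.4.** *Let $X\simeq Y$ be programs of $L^+$. A β-step from $X$ yields $X'\simeq Y$. If $X$ reaches $X'$ by a rule or an input, then $Y$, after β-steps, performs the same rule or input and reaches some $Y'\simeq X'$.*

*Proof.* The first claim holds because $\approx_0$ contains $\to_\beta$. For the second, reduce in $Y$ each slot that is matched in $X$ as a value or as a request. By the clauses of $\approx_0$, it becomes a value, or a request on the same constant, with related components. By congruence, the two matchings bind each pattern variable to related values, so the right-hand sides are related. For an input, use the last statement of Theorem 3.3. ∎

### 3.2 Normal-form bisimulations

We add three sorts of *metavariables*, with countably many of each arity: $a$ for unknown values, $o$ for unknown terms and $k$ for unknown evaluation contexts. A metavariable is applied to a list $\rho$ of values, its *view*, which records what the unknown code has access to:

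$$v::=\dots\mid a\langle\rho\rangle\qquad t::=\dots\mid o\langle\rho\rangle\mid k\langle\rho\rangle[t]\qquad E::=\dots\mid k\langle\rho\rangle[E]$$

Rules contain no metavariables, but β-reduction and matching apply to the extended syntax. Every term is either a value or uniquely of the form $E[r]$, where the *redex* $r$ is $v\,w$, $k\langle\rho\rangle[v]$ or $o\langle\rho\rangle$.

A *move* is a rewrite rule of one of the following forms, where $h$ is one of the variables $\vec z$ or a public constant of $L$.

| name | move | meaning |
|---|---|---|
| out | $a\langle\vec z\rangle\,z\mapsto o\langle\vec z,z\rangle$ | the program calls the observer |
| ret | $k\langle\vec z\rangle[z]\mapsto o\langle\vec z,z\rangle$ | the program returns to the observer |
| val | $o\langle\vec z\rangle\mapsto a\langle\vec z\rangle$ | the observer returns |
| call | $o\langle\vec z\rangle\mapsto k\langle\vec z\rangle[h\;a\langle\vec z\rangle]$ | the observer calls $h$ |
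| skip | $o\langle\vec z\rangle\mapsto o'\langle\vec z\rangle$ | the observer waits |

The metavariable on the left is the *subject* of the move, and those on the right are its *new names*. An instance of a left-hand side is an *interface redex*. For a move $\ell$, we write $P\xrightarrow{\ell}P'$ when $\ell$ rewrites the redex of one slot of $P$. These transitions are *passive*, and all others are *active*. Up to the choice of new names, an interface redex admits finitely many moves.

**Definition 3.5.** A symmetric relation $\mathcal R$ on programs is a *normal-form bisimulation* if $P\mathrel{\mathcal R}Q$ and $P\xrightarrow{\mu}P'$ imply $Q\overset{\mu}{\Rightarrow}Q'$ for some $Q'$ with $P'\mathrel{\mathcal R}Q'$.

A *lax* bisimulation may also contain a special program $\bot$, which has no transitions, and may answer any $\mu\neq\checkmark$ with $Q'=\bot$. We write $\approx$ and $\approx_\bot$ for the largest bisimulation and the largest lax bisimulation.

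A lax bisimulation can give up only on runs that never reach $\checkmark$, so both relations preserve termination. On programs without metavariables, $\approx$ is ordinary weak bisimilarity, and it contains $\simeq$ by Lemma 3.4.

Source terms are compared relative to a list $\vec x$ containing their free variables. We leave this list implicit, and a *closing* context is one that binds it and has no free variables. Fix a metavariable $o_0$ of arity 1, and put

$$\hat t=\lambda\vec x\,x'.t\quad(x'\text{ fresh}),\qquad P_t=q_0(o_0\langle\hat t\rangle).$$

We define $t\approx s$ as $P_t\approx P_s$, and similarly for $\approx_\bot$.

**Example 3.6.** In the pure calculus, consider $\lambda x.x\,I$ and $\lambda x.(\lambda y.x\,I)(x\,I)$. When the observer calls them on $a\langle\rho\rangle$, both perform an out move with subject $a$. After a val move, the first performs a ret move and the second another out move. They are therefore not bisimilar.

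### 3.3 Up to context

A *metasubstitution* $\theta$ maps each $a$, $o$ and $k$ of arity $r$ to a value, a term and an evaluation context respectively, with free variables among the *parameters* $z_1,\dots,z_r$. It acts by

$$a\langle\rho\rangle\theta=\theta(a)\{\rho\theta/\vec z\},\qquad o\langle\rho\rangle\theta=\theta(o)\{\rho\theta/\vec z\},\qquad (k\langle\rho\rangle[t])\theta=\theta(k)\{\rho\theta/\vec z\}[t\theta],$$

and homomorphically elsewhere, with $\bot\theta=\bot$. This action preserves values and evaluation contexts, and commutes with substitution. We call $\theta$ *public* if it uses only public constants and input constants. Public metasubstitutions include the identity and are closed under composition.

Contexts are a special case. If $C$ is a closing context and $\theta(o_0)=C[z_1\,\vec x\,I]$, then by Theorem 3.3

$$P_t\theta=q_0(C[\hat t\,\vec x\,I])\simeq q_0(C[t]).\tag{1}$$

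We say that $\theta$ *satisfies* a move if it gives the two sides of the move the same image.

**Lemma 3.7.** *Let $P$ be a program of $L$.*

1. *If $P\xrightarrow{\alpha}P'$ is active, then $P\theta\xrightarrow{\alpha}P'\theta$, by a β-step or by the same rule.*
2. *If $P\xrightarrow{\ell}P'$ and $\theta$ satisfies $\ell$, then $P\theta=P'\theta$.*
3. *Suppose that $P\xrightarrow{\ell}P'$ is a skip from $o$ to $o'$, and that the open term $\theta(o)$ steps to $\theta(o')$ with label $\mu$, by β, an input or a move. Then $P\theta\xrightarrow{\mu}P'\theta$.*

*Proof.* For (1), $\theta$ preserves β-redexes, values and requests, and commutes with the bindings of the three patterns. In (2) and (3), the rewritten slot is an instance of $\ell$ inside an evaluation context. The equality or the step is preserved by substituting values for the parameters and by plugging into that context. ∎

The converse direction is the heart of the matter. The redex of a slot of $P\theta$ need not come from the redex of the corresponding slot of $P$, because $\theta$ may map a metavariable to one of its parameters, or to $\Box$. We use moves to expose the real redex.

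Let $P$ be a program of $L$ and let $\theta$ be public. The following table prescribes a *settling step* for a slot. It consists of a move, whose new names are any distinct names not occurring in $P$, and an update of $\theta$ on those names.

| redex | condition | move | update |
|---|---|---|---|
| $a\langle\rho\rangle\,v$ | none | out | $o\mapsto\theta(a)\,z$ |
| $k\langle\rho\rangle[v]$ | none | ret | $o\mapsto\theta(k)[z]$ |
| $o\langle\rho\rangle$ | $\theta(o)$ is a value | val | $a\mapsto\theta(o)$ |
| $o\langle\rho\rangle$ | $\theta(o)=F[h\,w]$, with $h$ a parameter or a public constant | call $h$ | $k\mapsto F$ and $a\mapsto w$ |

A slot to which no line applies is *settled*. By unique decomposition, a settled slot has one of four forms:

1. a value;
2. $E[(\lambda x.t)\,v]$;
3. a request on a constant of $L$;
4. $E[o\langle\rho\rangle]$, where the redex of $\theta(o)$ is a β-redex, an input or an interface redex.

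**Lemma 3.8.** *A settling step from $(P,\theta)$ to $(P',\theta')$ yields a public $\theta'$ that satisfies the move, and $P'\theta'=P\theta$. Slots that were settled remain so, and every sequence of settling steps is finite.*

*Proof.* The table shows that $\theta'$ is public and satisfies the move. It agrees with $\theta$ on the metavariables of $P$. This gives the claim about settled slots and, by Lemma 3.7(2), the equality. It remains to prove finiteness for a single slot.

Count the metavariables that occur outside values, giving weight 1 to each $o$ and weight 2 to each $k$. Both ret and val decrease the total. An infinite sequence would therefore contain an out or a call step.

After a call step, the redex is an application. So the slot is settled, or the next step is out.

After an out step on $a\langle\rho\rangle\,v$, the redex is some $o\langle\rho,v\rangle$, and $o$ is mapped to $\theta(a)\,z$. So the slot is settled unless $\theta(a)$ is a public constant or a parameter $z_i$. In the first case, one call step settles it. In the second, a call step produces an application whose head is $\rho_i$, a proper subterm of the previous head $a\langle\rho\rangle$. This cannot be repeated forever. ∎

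For a relation $\mathcal R$, let $\mathcal R^c=\{(P\theta,Q\theta)\mid P\mathrel{\mathcal R}Q,\ \theta\text{ public}\}$.

**Definition 3.9.** A symmetric relation $\mathcal R$ on programs of $L$ is a *bisimulation up to context* if $P\mathrel{\mathcal R}Q$ implies the following.

- Every active $P\xrightarrow{\alpha}P'$ is answered by some $Q\overset{\alpha}{\Rightarrow}Q'$ with $P'\mathrel{\mathcal R^c}Q'$.
- Every passive $P\xrightarrow{\ell}P'$, for at least one choice of distinct new names occurring in neither $P$ nor $Q$, is answered by some $Q\overset{\ell}{\Rightarrow}Q'$ with $P'\mathrel{\mathcal R}Q'$.

The lax version also allows $\bot$, as in Definition 3.5.

**Theorem 3.10.** *If $\mathcal R$ is a bisimulation up to context, then $\mathcal R^c$ is a bisimulation on programs of $L^+$. In particular, $\mathcal R\subseteq{\approx}$. The same holds for lax bisimulations and $\approx_\bot$.*

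*Proof.* Let $P\mathrel{\mathcal R}Q$ and $P\theta\xrightarrow{\mu}X$, with $\theta$ public.

Suppose that $P$ has a settling step with move $\ell$. Perform it with the new names provided by Definition 3.9. We obtain $Q\overset{\ell}{\Rightarrow}Q'$ with $P'\mathrel{\mathcal R}Q'$, and $P'\theta'=P\theta$. The new names do not occur in $Q$, so Lemma 3.7(1,2) gives $Q\theta=Q\theta'\Rightarrow Q'\theta'$. By Lemma 3.8 we may therefore assume that all slots of $P$ are settled. A slot of $P\theta$ is then a value, or a request on a constant of $L$, exactly when the slot of $P$ is. There are two cases.

*The transition fires a rule, or is a β-step in a slot of form 2.* Then $P$ has an active transition $P\xrightarrow{\mu}P'$ with $P'\theta=X$. It is answered by $Q\overset{\mu}{\Rightarrow}Q'$ with $P'\mathrel{\mathcal R^c}Q'$. Hence $Q\theta\overset{\mu}{\Rightarrow}Q'\theta$, and $X\mathrel{\mathcal R^c}Q'\theta$ because public metasubstitutions compose.

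*The transition is a β-step, an input or a move in a slot $E[o\langle\rho\rangle]$ of form 4.* Then it is an instance of a step $\theta(o)\xrightarrow{\mu}T$. Let $P\xrightarrow{\ell}P'$ be a skip in that slot, with new name $o'$ provided by Definition 3.9. It is answered by $Q\overset{\ell}{\Rightarrow}Q'$ with $P'\mathrel{\mathcal R}Q'$. Put $\theta'=\theta[o'\mapsto T]$. Then $P'\theta'=X$, and $Q\theta\overset{\mu}{\Rightarrow}Q'\theta'$ by Lemma 3.7(1,3).

In the lax case, once an answer is $\bot$, all later answers are $\bot$, and we answer $\mu$ with $\bot$. This is allowed unless $\mu=\checkmark$. But then we are in the first case, and $\bot$ could not have answered the transition $P\xrightarrow{\checkmark}P'$. ∎

**Remark 3.11.** The closure cannot be allowed after moves, even in the pure calculus. Every move from $(P_t,P_s)$ leads to an instance of that pair, so allowing it after the observer's moves would equate all terms.

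Allowing it only after out moves is unsound too. Fix closed source values $v$ and $w$. Relate $P\{a\langle v\rangle/x\}$ and $P\{a\langle w\rangle/x\}$, for every $a$ and every $P$ with a free variable $x$. All transitions stay in this relation, except an out move that discloses $v$ and $w$. Its result is in the closure: wrap the disclosed occurrences in a fresh $a'$, and map $a'$ to its parameter. Yet $q_0(a\langle I\rangle\,I)\not\approx q_0(a\langle\lambda x.\Omega\rangle\,I)$.

**Example 3.12.** With abortive control, let $v=\lambda x.\mathsf{callcc}\,(\lambda f.f\,x)$ and $w=I$. Consider the following terms with a free variable $y$:

$$V::=y\mid\mathsf{callcc}\mid\mathsf{abort}\mid a\langle\vec V\rangle\qquad D::=\Box\mid k\langle\vec V\rangle[D]\qquad T::=D[V]\mid D[o\langle\vec V\rangle]\mid D[V\,V]$$

Relate $q_0(T\{v/y\})$ with $q_0(T\{w/y\})$, and $\mathit{halt}()$ with itself. Moves preserve the grammar. When the observer uses a control operator, the resulting pair is an instance of the pair for $T=o\langle y\rangle$, so no analysis of captured contexts is needed.

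The only remaining case is $T=D[y\,V]$, where both sides reduce deterministically to their instances of $D[V]$. After adding the pairs of intermediate programs and symmetrizing, we have a bisimulation up to context. Its closure contains $(P_v,P_w)$, so $v\approx w$.

## 4. Completeness with input

Both completeness proofs implement the observer by a metasubstitution. Fix a set of *spare* constants. A *tester* is a metasubstitution whose range contains no metavariables, and under which every closed interface redex β-reduces to a request on a spare constant.

**Lemma 4.1.** *Let $\theta$ be a tester, let $P$ contain no spare constant, and let $X\simeq P\theta$. Suppose that a slot of $X$ is a value, a request on a constant $c$ that is not spare, or a request on a spare constant. Then the corresponding slot of $P$ β-reduces, respectively, to a value, a request on $c$, or a term $E[r]$ with $r$ an interface redex.*

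*Consequently, if $X$ reaches $X'$ by a rule that mentions no spare constant, then $P$, after β-steps, fires the same rule and reaches some $P'$ with $X'\simeq P'\theta$.*

*Proof.* If the slot $t$ of $P$ diverged, so would $t\theta$, contradicting $X\simeq P\theta$. So $t$ reduces to a term of one of the three listed forms. Their images under $\theta$ evaluate to the three listed kinds of normal form, which $\approx_0$ distinguishes. The consequence follows from Lemma 3.7(1) and the proof of Lemma 3.4. ∎

**Theorem 4.2.** *Let $t$ and $s$ be source terms of any language $L$. Then $t\approx s$ if and only if $q_0(C[t])$ and $q_0(C[s])$ are weakly bisimilar for every closing context $C$ of $L^+$.*

*Proof.* The restriction of $\approx$ to programs of $L$ is a bisimulation up to context. So $t\approx s$ implies $P_t\theta\approx P_s\theta$ for every public $\theta$, by Theorem 3.10. The forward implication follows from (1).

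For the converse, number the metavariables injectively, giving $o_0$ the number 0. Encode a move $\ell$ as the input label $\lceil\ell\rceil=n?(i,n_1,n_2)$. Here $n$ is the number of its subject, and $n_1,n_2$ are the numbers of its new names, with $n_2=0$ if there is only one. The index $i$ is 0 for out, ret and val, 1 for skip, and $2+j$ for a call of the $j$-th available head. This encoding is injective.

Represent a view by a list $l$, extended by $z{::}l=\lambda f.f\,z\,l$. Using a fixed-point combinator, define a closed value $U$ and abbreviations $A(d,l)$ such that

$$\begin{aligned}
A(d,l)&=\lambda z.\,d\,(\lambda i\,d_1d_2.\;U\,d_1\,(z{::}l)),\\
U\,d\,l&\approx_0 d\,(\lambda i\,d_1d_2.\;\mathsf{case}\ i\ \mathsf{of}\ \ 0\Rightarrow A(d_1,l)\ \mid\ 1\Rightarrow U\,d_1\,l\ \mid\ 2{+}j\Rightarrow A(d_1,l)\,(h_j\,A(d_2,l))).
\end{aligned}$$

Here $h_j$ is looked up among the finitely many public constants and the entries of $l$. For a metavariable with number $n$, whose parameters form the list $l$, put

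$$\theta(a)=A(\mathsf{in}_n,l),\qquad\theta(k)=A(\mathsf{in}_n,l)\,\Box,\qquad\theta(o)=U\,\mathsf{in}_n\,l.$$

This is a tester whose spare constants are the input constants. If $r$ is an interface redex whose subject has number $n$, then $r\theta$ reduces to a request on $\mathsf{in}_n$. If moreover $\ell$ rewrites $r$ to $r'$, then the input $\lceil\ell\rceil$ turns this request into a term related to $r'\theta$ by $\approx_0$.

Put $\lceil\alpha\rceil=\alpha$ for the actions of $L$. For programs $P$ of $L$, and $\mu$ a move or an action of $L$, we obtain two properties.

- **(a)** If $P\xrightarrow{\mu}P'$, then $P\theta\overset{\lceil\mu\rceil}{\Longrightarrow}X$ for some $X\simeq P'\theta$.
- **(b)** If $X\simeq P\theta$ and $X\xrightarrow{\lceil\mu\rceil}X'$, then $P\overset{\mu}{\Rightarrow}P'$ for some $P'$ with $X'\simeq P'\theta$.

Property (a) follows from Lemma 3.7(1) and the description of $\theta$ above. For (b), take $P'=P$ for a β-step, and use Lemma 4.1 for a rule. For an input $\lceil\ell\rceil$, Lemma 4.1 exposes an interface redex in $P$. The channel shows that its subject is that of $\ell$. So $\ell$ applies, and the results are related by Lemma 3.4.

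Now $\{(P,Q)\mid P\theta\approx Q\theta\}$ is a bisimulation. Indeed, we transfer a challenge from $P$ to $P\theta$ by (a), answer it from $Q\theta$, and transfer the answer back to $Q$ by iterating (b), using ${\simeq}\subseteq{\approx}$.

Finally, $P_t\theta\simeq q_0(C[t])$ and $P_s\theta\simeq q_0(C[s])$ for the context $C=(\lambda z_1.\theta(o_0))\,(\lambda\vec x\,x'.\Box)$, whose only input constant is $\mathsf{in}_0$. So the hypothesis gives $P_t\approx P_s$. ∎

**Corollary 4.3.** *In every language, $\approx$ is a congruence on source terms, is sound for contextual equivalence, and contains $\approx_0$.*

*Proof.* The contextual relation of Theorem 4.2 is preserved by contexts, since contexts compose, and it preserves termination. It contains $\approx_0$ by Theorem 3.3 and Lemma 3.4. ∎

In particular, η and its infinite expansions are valid under every effect in the format. The next result shows that $\approx_0$ is exactly the intersection of the relations $\approx$ on terms without constants.

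**Proposition 4.4.** *In the pure calculus, $\approx$ coincides with $\approx_0$.*

*Proof.* Put $t\mathrel{\mathcal S}s$ if $q_0(D[t\gamma])\approx q_0(D'[s\gamma'])$ for some data of the following shape. The substitutions $\gamma$ and $\gamma'$ send each variable $x$ to values $a_x\langle\cdots\rangle$, with $x\mapsto a_x$ injective. The innermost frames of the evaluation contexts $D$ and $D'$ are $k\langle\cdots\rangle[\Box]$, for the same $k$. We check the three clauses of $\approx_0$.

A β-step is the only transition of its source, so it preserves $\approx$. This gives the first clause.

If $t=v$, the left program has a ret move with subject $k$, so $s$ must reduce to a value $w$. A call of the last entry of the view, with fresh names, then gives $v\,y\mathrel{\mathcal S}w\,y$.

If $t=E[x\,v]$, the left program has an out move with subject $a_x$, so $s$ reduces to some $E'[x\,w]$. A val move then gives $E[y]\mathrel{\mathcal S}E'[y]$, and a call gives $v\,y\mathrel{\mathcal S}w\,y$.

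Thus $\mathcal S\subseteq{\approx_0}$. If $t\approx s$, an initial call gives $\hat t\,y\mathrel{\mathcal S}\hat s\,y$. Hence $\hat t\approx_0\hat s$, and $t\approx_0s$ follows by applying both to $\vec x\,I$. The other inclusion is Corollary 4.3. ∎

## 5. Completeness with references

### 5.1 Languages with references

In this section, termination is the only observation. We assume that $\tau$ and $\checkmark$ are the only actions, and that $\checkmark$ leads to a program without transitions. We write $t\cong s$ if, for all closing source contexts $C$, the program $q_0(C[t])$ terminates exactly when $q_0(C[s])$ does.

A language is *sequential* if no rule uses $\lfloor z\rfloor$, only the last pattern of a rule can be a request, and all terms but the last on a right-hand side are values. In reachable programs, only the last slot can then be running.

A sequential language is *deterministic* if there is at most one rule for each left-hand side. It is *probabilistic* if the rules with a common left-hand side carry nonnegative weights of sum at most 1. The weight of a run is the product of the weights of the rules it fires.

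**Definition 5.1.** A language *has references* if it is obtained as follows from a language $L_0$ that has no rule with left-hand side $q_0(\lfloor z\rfloor)$. Programs get a list of additional slots, the *cells*, which is initially empty. Cells hold values, and the rules of $L_0$ leave them unchanged. There are new constants $\mathsf{ref}$, $\mathsf{get}_j$, $\mathsf{set}_j$ and $\mathsf{inc}_j$, of which only $\mathsf{ref}$ is public. With $n$ cells containing $z_1,\dots,z_n$, requests are served as follows.

| request | effect | the slot becomes |
|---|---|---|
| $y[\mathsf{ref}\;z]$ | a cell $n+1$ containing $z$ is added | $y\,(\lambda f.f\,\mathsf{get}_{n+1}\,\mathsf{set}_{n+1}\,\mathsf{inc}_{n+1})$ |
| $y[\mathsf{get}_j\,z]$ | none | $y\,z_j$ |
| $y[\mathsf{set}_j\,z]$ | cell $j$ becomes $z$ | $y\,I$ |
| $y[\mathsf{inc}_j\,z]$ | cell $j$ becomes $\lambda fg.g\,z_j$ | $y\,z_j$ |

If $L_0$ is sequential, the request is in the last slot and the other slots are matched as values. Otherwise it may be in any slot, and the other slots of $L_0$ are matched by $\lfloor z\rfloor$ and restarted. These rules have weight 1.

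The operation $\mathsf{inc}_j$ is an atomic fetch-and-increment. In a sequential language it can be dropped, because the proof below may read and then write the cell instead. The condition on $L_0$ says that the initial thread cannot be copied before it has done anything.

A *test* is a finite sequence of moves in which each subject is $o_0$ or an earlier new name, and all new names are distinct from one another and from $o_0$. A test $\sigma$ is a *complete trace* of $t$ if $P_t$ can perform $\sigma$, interleaved with $\tau$-steps, and then $\checkmark$. In a probabilistic language, $\Pr(t,\sigma)$ is the total weight of these runs.

**Theorem 5.2.** *Let $L$ have references, and let $t$ and $s$ be source terms.*

1. *$t\cong s$ if and only if every complete trace of either term has a subsequence that is a complete trace of the other.*
2. *If $L$ is deterministic, then $t\cong s$ if and only if $t\approx_\bot s$.*
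3. *If $L$ is probabilistic, then $t$ and $s$ have the same probability of termination in every closing source context if and only if $\Pr(t,\sigma)=\Pr(s,\sigma)$ for every test $\sigma$.*

### 5.2 From contexts to traces and back

**Lemma 5.3.** *For every closing source context $C$, there is a set $G_C$ of tests with the following properties, for every $t$.*

1. *If $q_0(C[t])$ terminates, then $t$ has a complete trace in $G_C$.*
2. *If a complete trace of $t$ is a subsequence of a member of $G_C$, then $q_0(C[t])$ terminates.*
3. *If $L$ is sequential, the terminating runs of $q_0(C[t])$ correspond bijectively to the runs of $P_t$ with a complete trace in $G_C$, and corresponding runs fire the same rules.*

*Proof.* Choose $\theta_0$ as in (1), with no metavariables or input constants in its range. Reserve disjoint supplies of names for the steps $n=1,2,\dots$

Given $\theta_{n-1}$ and a subject $m$, we define a move $\ell_n$ and an update $\theta_n$, taking new names from the $n$-th supply. If the settling table applies to $m$, we follow it. Otherwise $m$ is some $o$ for which $\theta_{n-1}(o)$ has a β-step. We then skip, and map the new name to the reduct. These choices depend only on $n$, $m$ and $\theta_{n-1}$. Let $G_C$ consist of the tests produced by all successive choices of subjects. By (1) and Lemma 3.4, we may replace $q_0(C[t])$ with $P_t\theta_0$.

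As in the proof of Theorem 3.10, each transition of $P\theta_n$ is obtained by finitely many settling steps, followed by an active step of $P$ or a skip as just prescribed. This proves (1).

For (2), let $\ell_1\cdots\ell_N\in G_C$. Later updates do not affect earlier names. So under $\theta_N$, the left-hand side of each $\ell_n$ equals, or β-reduces to, its right-hand side. By Lemma 3.7, every run of $P_t$ that uses only these moves maps to a run of $P_t\theta_N=P_t\theta_0$.

For (3), both translations preserve the sequence of rules fired. In a sequential language this sequence determines the run on either side, since the move at an interface redex is prescribed. ∎

**Lemma 5.4.** *Let $L$ have references. For every test $\sigma$, there is a closing source context $C_\sigma$ with the following properties, for every $t$.*

1. *If $\sigma$ is a complete trace of $t$, then $q_0(C_\sigma[t])$ terminates.*
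2. *If $q_0(C_\sigma[t])$ terminates, then some subsequence of $\sigma$ is a complete trace of $t$.*
3. *If $L$ is sequential, the terminating runs of $q_0(C_\sigma[t])$ correspond bijectively to the runs of $P_t$ whose complete trace is a prefix of $\sigma$, and corresponding runs fire the same rules of $L_0$.*

*Proof.* Let $\sigma=\ell_1\cdots\ell_N$, and let $r_n$ be the right-hand side of $\ell_n$. We use cell 1 as a clock, and declare its three constants spare. For a metavariable $m$, put

$$B_m=\big(\lambda x.\ \mathsf{case}\ x\ \mathsf{of}\ \ n\Rightarrow r_n\theta\ \text{ for each $\ell_n$ with subject $m$}\ \mid\ \text{otherwise}\Rightarrow\Omega\big)\,(\mathsf{inc}_1\,I),$$

$$\theta(o)=B_o,\qquad\theta(a)=\lambda z.B_a,\qquad\theta(k)=(\lambda z.B_k)\,\Box.$$

The definition is well founded, because the names in $r_n$ are introduced after the subject of $\ell_n$. Thus $\theta$ is a tester.

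Let $[P]_n$ be obtained from $P$ by raising all cell numbers by one, inserting a first cell containing $\overline n$, and applying $\theta$. The rules commute with this renumbering. Define

$$C_\sigma=\mathsf{ref}\;\overline 1\;\big(\lambda g\,g'\,i.\ (\lambda z_1.\theta(o_0)\{i/\mathsf{inc}_1\})\,(\lambda\vec x\,x'.\Box)\big).$$

The only transition of $q_0(C_\sigma[t])$ allocates the clock, and it yields a program related to $[P_t]_1$ by $\simeq$.

An active step from $P$ to $P'$ gives a step from $[P]_n$ to $[P']_n$. A step $P\xrightarrow{\ell_n}P'$ gives $[P]_n\Rightarrow X\simeq[P']_{n+1}$, by one use of the clock. With Lemma 3.4, this proves (1).

Conversely, let $X\simeq[P]_n$ step to $X'$. By Lemmas 3.4 and 4.1, one of the following holds.

- The step is a β-step, and $X'\simeq[P]_n$.
- It fires a rule that does not use the clock. Then $P$, after β-steps, fires the corresponding rule and reaches some $P'$ with $X'\simeq[P']_n$.
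- It increments the clock. Then a slot of $P$ β-reduces to $E[r]$, with $r$ an interface redex, and $X'\simeq[P']_{n+1}$. If $n\le N$ and $r$ has the subject of $\ell_n$, then $P'$ results from the move $\ell_n$. Otherwise $P'$ results from replacing $r$ with $\Omega$.

A terminating run of $q_0(C_\sigma[t])$ thus gives a run of $P_t$ along a subsequence of $\sigma$, in which some redexes are replaced with $\Omega$. These replacements can be omitted. Indeed, suppose that $P^-$ arises from $P$ by replacing some non-value subterms with $\Omega$. A transition of $P^-$ either unfolds one of these copies of $\Omega$, and changes nothing, or is also a transition of $P$, with results related in the same way. This proves (2).

In a sequential language, a replacement with $\Omega$ makes the whole program diverge. So none occurs in a terminating run, and the trace is a prefix of $\sigma$. The forward simulation applies to every prefix. On both sides a run is determined by the rules of $L_0$ that it fires, and these are preserved. This proves (3). ∎

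*Proof of Theorem 5.2.* For (1), the forward implication follows from Lemma 5.4(1,2), and the converse from Lemma 5.3(1,2).

For (3), the two lemmas show that the probabilities of termination in $C$ and in $C_\sigma$ are

$$\sum_{\sigma'\in G_C}\Pr(t,\sigma')\qquad\text{and}\qquad\sum_{\sigma'\text{ a prefix of }\sigma}\Pr(t,\sigma').$$

The first formula shows that equal trace probabilities give equal probabilities of termination. The second gives the converse, by induction on the length of $\sigma$.

For (2), suppose first that $t\approx_\bot s$. By Theorem 3.10, $P_t\theta\approx_\bot P_s\theta$ for all public $\theta$, so $t\cong s$ by equation (1).

Suppose now that $t\cong s$, and let $\sigma$ be a complete trace of $t$. By Lemma 5.4(3), some prefix $\sigma'$ of $\sigma$ is a complete trace of $s$, and some prefix $\sigma''$ of $\sigma'$ is a complete trace of $t$. By determinism, no complete trace of $t$ is a proper prefix of another. Hence $\sigma''=\sigma'=\sigma$. So $t$ and $s$ have the same complete traces.

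Let $\mathcal R$ be the least symmetric relation containing:

- $(P,Q)$, whenever $P_t$ reaches $P$ and $P_s$ reaches $Q$ along the same test;
- $(P,\bot)$, whenever $P_t$ or $P_s$ reaches $P$ along a test that is not a prefix of a complete trace;
- all pairs of programs without transitions.

Consider a pair of the first kind, reached along $\sigma$. A $\tau$-step is answered by doing nothing. For a move $\ell$, choose new names so that $\sigma\ell$ is a test. If $\sigma\ell$ is a prefix of a complete trace, then by determinism the other program can perform $\ell$. Otherwise we answer with $\bot$. If one program performs $\checkmark$, then $\sigma$ is a complete trace, so the other can perform $\checkmark$ as well.

Pairs of the second kind never perform $\checkmark$, and remain of that kind when new names are chosen in the same way. Thus $\mathcal R$ is a lax bisimulation up to context, and $t\approx_\bot s$ by Theorem 3.10. ∎

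## 6. Conclusion

One transition system, derived from the rules of a language, supports an extensional congruence, a sound up-to-context technique, and full abstraction in the presence of input or references. In particular, references combined with any deterministic control mechanism in the format have a complete normal-form bisimilarity. The condition used is that primitives cannot look inside values or continuations.

The results have limits. The languages are untyped and all values are functions, as in [3]. Without input or references, the bisimilarity can be incomplete: in the pure calculus it is Lassen's, which is known to be so [16]. We do not treat must-termination or fairness. Finally, the derived relations keep the machine state and the observer's frames in their configurations, and our clause for stuck terms is passive, whereas it is active in [3]. A bisimilarity designed for one calculus may therefore allow smaller proofs. Deriving such simplifications from the rules, and extending the construction to polymorphic types, are natural next steps.
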